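# Global continuation of perturbed unit eigenvectors: a short proof by polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benevieri, Calamai, Furi and Pera proved a global alternative for the solutions of $Lx+sN(x)=\lambda Cx$, $\|x\|=1$, issuing from a simple eigenvalue. Their proof uses a degree for oriented Fredholm maps between Banach manifolds. We give a one-page proof using only the Leray–Schauder degree. The substitution $u=e^{\lambda}x$ turns the problem into a fixed point equation which is odd when $s=0$. The main difficulty, comparing the contributions of two opposite eigenvectors, then reduces to the fact that the derivative of an odd map is even. The same substitution extends the theorem to Banach spaces, continuous compact perturbations, and all eigenvalues of odd algebraic multiplicity.

## 1. Introduction

Let $G,H$ be real Banach spaces and let $S$ be the unit sphere of $G$. A map defined on a bounded set is *compact* if it is continuous and has relatively compact image. We assume throughout that

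- $L,C\colon G\to H$ are bounded linear operators and $C$ is a compact operator;
- $A=L-\lambda_0C$ is invertible for some $\lambda_0\in\mathbb R$;
- $N\colon S\to H$ is compact.

Put
$$
\Sigma=\{(s,\lambda,x)\in\mathbb R\times\mathbb R\times S:\ Lx+sN(x)=\lambda Cx\}.
$$
A real number $\lambda$ is an *eigenvalue* of the problem if $\ker(L-\lambda C)\neq\{0\}$.

**Theorem 1.** *Let $G,H$ be Hilbert spaces, and let $\lambda_*\in\mathbb R$ and $x_*\in S$ satisfy*
$$
\ker(L-\lambda_*C)=\mathbb Rx_*,\qquad Cx_*\notin\operatorname{Im}(L-\lambda_*C). \tag{1}
$$
*Then the connected component of $\Sigma$ containing $(0,\lambda_*,x_*)$ is unbounded or contains a point $(0,\lambda^*,x^*)$ with $\lambda^*\ne\lambda_*$.*

With the additional hypothesis that $N$ is $C^1$, this is the main theorem of Benevieri, Calamai, Furi and Pera [1, Theorem 4.5].

### Previous results

The same four authors obtained all the following results.

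- In [2] they used the Leray–Schauder degree to prove a global alternative in Banach spaces, but only for the projection of $\Sigma$ to the $(s,\lambda)$-plane.
- In [3] they proved a weaker form of Theorem 1 in separable Hilbert spaces, in which the second point may be $(0,\lambda_*,-x_*)$. They conjectured the full statement.
- In [4] they proved the full statement for $G=H=\mathbb R^k$, $C=I$, continuous $N$, and eigenvalues of odd algebraic multiplicity.
- In [1] they proved the conjecture, using the Benevieri–Furi degree [6] for oriented Fredholm maps on the manifold $\mathbb R\times S$. The key step [1, Theorem 3.6] shows that the "twins" $(\lambda_*,\pm x_*)$ contribute equally to this degree. It is proved by transporting an orientation along a meridian of $S$.
- In [5], still in Hilbert spaces, they allowed $T=L-\lambda_*C$ to have a kernel of any odd dimension, provided $\operatorname{Im}T\cap C(\ker T)=\{0\}$. That proof uses the same degree and takes the result on twins as an input.

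I know of no proof of the infinite-dimensional theorem independent of [1].

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It keeps the strategy of [1, 4], which is to show that the twins cannot cancel each other. In [1, 5] the Leray–Schauder degree is set aside because the domain $\mathbb R\times S$ is a manifold. But polar coordinates identify this manifold with the open set $G\setminus\{0\}$, and in these coordinates the derivatives at the twins are *the same operator*.

This removes the orientation theory of Fredholm maps and homotopies, the degree on Banach manifolds, and the transport along a meridian with its chart and determinant computation. It also removes the smoothness assumption on $N$ and the separate treatment of $\dim G=1$. No result of [1–6] is used.

Section 4, which is not needed for Theorem 1, extends the continuation theorems of [1, 4, 5] to arbitrary Banach spaces, with no transversality condition.

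Replacing a parameter by a function of the unknown, here $\lambda=\log\|u\|$, is in the spirit of Krasnosel'skii's functionalization of the parameter [10]. The last step of the proof is the classical continuation argument of Leray–Schauder [7] and Rabinowitz [11], which we write out in full.

## 2. Standard tools

Let $U\subset G$ be bounded and open. A *compact field* on $\overline U$ is a map $g=I-k$ with $k\colon\overline U\to G$ compact. If $g$ has no zero on $\partial U$, we write $\deg(g,U)$ for its Leray–Schauder degree with target $0$. The *index* $i(g,u)$ of an isolated zero $u$ is the degree on a small ball around $u$. We use three textbook properties; see [7], [8, Chapters 3–4] and [9, Chapter 2].

**(D1) Additivity.** If finitely many disjoint open sets $U_j\subset U$ together contain all zeros of $g$ in $\overline U$, then $\deg(g,U)=\sum_j\deg(g,U_j)$. The degree on the empty set is $0$.

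**(D2) Linearization.** Suppose that $g(u)=0$, that $g$ is $C^1$ near $u$, and that $g'(u)=I-K$ is injective, with $K$ a compact operator. Then $u$ is an isolated zero, and $i(g,u)=i(I-K,0)\in\{1,-1\}$.

**(D3) Homotopy invariance.** Let $W\subset\mathbb R\times G$ be bounded and open, with slices $W_s=\{u:(s,u)\in W\}$. Let $f(s,u)=u-k(s,u)$, with $k\colon\overline W\to G$ compact. If $f$ has no zero on $\partial W$, then $\deg(f(s,\cdot),W_s)$ does not depend on $s\in\mathbb R$.

We also use the fact that components and quasi-components of a compact metric space coincide [12, §47], in its usual form.

**(T) Separation.** If a component $D$ of a compact metric space $X$ is disjoint from a closed set $B\subset X$, then some open and closed subset $Y$ of $X$ contains $D$ and is disjoint from $B$.

## 3. Proof of Theorem 1

**Step 1. Polar coordinates.** The equation defining $\Sigma$ is equivalent to
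$$
x+sA^{-1}N(x)=(\lambda-\lambda_0)A^{-1}Cx .
$$
Replacing $(L,C,N,\lambda)$ by $(I,A^{-1}C,A^{-1}N,\lambda-\lambda_0)$ translates $\Sigma$ and preserves all the hypotheses. So we may assume that $H=G$ and $L=I$.

The map $(s,\lambda,x)\mapsto(s,e^\lambda x)$ is a homeomorphism of $\mathbb R\times\mathbb R\times S$ onto $\mathbb R\times(G\setminus\{0\})$. For $u\neq0$ define
$$
g(u)=u-(\log\|u\|)\,Cu,\qquad f(s,u)=g(u)+s\,\|u\|\,N\!\left(\frac{u}{\|u\|}\right). \tag{2}
$$
For $x\in S$ we have $f(s,e^\lambda x)=e^\lambda\big(x-\lambda Cx+sN(x)\big)$. Hence the homeomorphism carries $\Sigma$ onto $Z=f^{-1}(0)$.

Since $C$ and $N$ are compact, the map $k(s,u)=u-f(s,u)$ is compact on each of the closed bounded sets
$$
Q_R=\{(s,u):\ |s|\le R,\ e^{-R}\le\|u\|\le e^R\},\qquad R>0.
$$
In particular $Z\cap Q_R$ is compact, being a closed subset of $[-R,R]\times\overline{k(Q_R)}$.

Put $u_*=e^{\lambda_*}x_*$, and let $E$ be the set of zeros of $g$ of norm $e^{\lambda_*}$.

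**Step 2. The twins have the same index.** By (1), $E=\{u_*,-u_*\}$. The map $g$ is smooth on $G\setminus\{0\}$, with
$$
g'(u)v=v-(\log\|u\|)\,Cv-\frac{\langle u,v\rangle}{\|u\|^2}\,Cu .
$$
Thus $g'(u_*)$ and $g'(-u_*)$ both equal the operator
$$
Jv=(I-\lambda_*C)v-\langle x_*,v\rangle\,Cx_* ,
$$
which is a compact perturbation of $I$.

Suppose $Jv=0$. The second condition in (1) forces $\langle x_*,v\rangle=0$. Then $v\in\ker(I-\lambda_*C)=\mathbb Rx_*$, and so $v=0$. By (D2), $u_*$ and $-u_*$ are isolated zeros of $g$ with the same index $\varepsilon=i(J,0)\in\{1,-1\}$.

**Step 3. Continuation.** Suppose the theorem fails, and let $D$ be the component of $Z$ containing $(0,u_*)$. Then $D$ lies in the interior of some $Q=Q_R$, and $(0,u)\in D$ implies $u\in E$. Put
$$
X=Z\cap Q,\qquad B=(X\cap\partial Q)\cup\{(0,u)\in X:\ u\notin E\}.
$$
By Step 2, $E$ is relatively open in $g^{-1}(0)$, so $B$ is closed. The set $D$ is a component of the compact space $X$ and is disjoint from $B$. Let $Y$ be given by (T).

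The set $Y$ is compact, lies in the interior of $Q$, and is disjoint from the compact set $X\setminus Y$. Therefore, for small $\delta>0$, the open $\delta$-neighbourhood $W$ of $Y$ in $\mathbb R\times G$ satisfies
$$
\overline W\subset Q,\qquad Z\cap\overline W=Y\subset W .
$$
So (D3) applies. Since $f(0,\cdot)=g$ and $W_s$ is empty for $s>R$, it gives
$$
\deg(g,W_0)=0. \tag{3}
$$
On the other hand, $Y$ contains $(0,u_*)$ and misses $B$, so the zeros of $g$ in $W_0$ are $u_*$ and possibly $-u_*$. By (D1) and Step 2, $\deg(g,W_0)$ equals $\varepsilon$ or $2\varepsilon$. This contradicts (3). ∎

## 4. Banach spaces and odd multiplicity

Let $\lambda_*$ be an eigenvalue and put $T=L-\lambda_*C$. The *algebraic multiplicity* of $\lambda_*$ is
$$
m=\dim\bigcup_{n\ge1}\ker\,(A^{-1}T)^n .
$$
It is finite, because $A^{-1}T=I-(\lambda_*-\lambda_0)A^{-1}C$ is a compact perturbation of $I$. It does not depend on $\lambda_0$, because another choice multiplies $A^{-1}T$ by an invertible operator commuting with it.

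**Theorem 2.** *Let $G,H$ be real Banach spaces, let $\lambda_*$ be an eigenvalue of odd algebraic multiplicity, and let $x_*\in S\cap\ker T$. Then the component of $\Sigma$ containing $(0,\lambda_*,x_*)$ is unbounded or contains a point $(0,\lambda^*,x^*)$ with $\lambda^*\neq\lambda_*$. The same holds with $\Sigma$ replaced by $\Sigma\cap\{s\ge0\}$ or by $\Sigma\cap\{s\le0\}$.*

When $G=H=\mathbb R^k$ and $C=I$, the number $m$ is the usual algebraic multiplicity, so this contains the theorem of [4]. It also contains that of [5]. Indeed, after the normalization in Step 1 we have $C(\ker T)=\ker T$. The condition $\operatorname{Im}T\cap C(\ker T)=\{0\}$ then says that $\ker T^2=\ker T$, that is, $m=\dim\ker T$.

The proof uses three more standard properties of the degree [7–10].

**(D4)** The degree $\deg(g,U)$ depends only on the restriction of $g$ to $\partial U$.

**(D5)** If $K$ is a compact operator and $I-K$ is injective, then $i(I-K,0)=(-1)^\beta$. Here $\beta$ is the sum of the algebraic multiplicities of the eigenvalues of the operator $K$ in $(1,\infty)$.

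**(D6)** If $P$ is a bounded linear automorphism of $G$, then $\deg(PgP^{-1},PU)=\deg(g,U)$. In particular, taking $P=-I$, opposite isolated zeros of an odd compact field have the same index.

*Proof of Theorem 2.* Step 1 applies unchanged. The set $E$ is now the sphere of radius $e^{\lambda_*}$ in $\ker T$. We replace Step 2 by a computation without derivatives.

Since $L=I$ and $C$ is compact, the eigenvalues are nonzero and isolated. Choose $a<\lambda_*<b$, of the same sign, such that $\lambda_*$ is the only eigenvalue in $[a,b]$. Put
$$
U_t=\{u:\|u\|<e^t\},\qquad V=U_b\setminus\overline{U_a}.
$$
The zero set of $g$ in $\overline V$ is $E\subset V$. In particular $E$ is relatively open in $g^{-1}(0)$.

The map $u\mapsto(\log\|u\|)u$, extended by $0$ at the origin, is continuous and bounded on bounded sets. So setting $g(0)=0$ makes $g$ a compact field on every closed ball. On $\partial U_t$ it coincides with the linear map $I-tC$. By (D1) and (D4),
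$$
\deg(g,V)=\deg(g,U_b)-\deg(g,U_a)=i(I-bC,0)-i(I-aC,0). \tag{4}
$$
For $K=tC$, the exponent in (D5) counts, with algebraic multiplicity, the eigenvalues $\lambda$ of our problem lying strictly between $0$ and $t$. The exponents for $t=a$ and $t=b$ therefore differ by the odd number $m$. Hence $\deg(g,V)=\pm2$.

Suppose the conclusion fails for $\Sigma$. Up to equation (3), Step 3 used Step 2 only through the relative openness of $E$. So we again obtain $Y$ and $W$ with $\deg(g,W_0)=0$. The zero set $Y_0$ of $g$ in $W_0$ is an open and closed subset of $E$ containing $u_*$. There are two cases.

- If $Y_0=E$, then (D1) gives $\deg(g,W_0)=\deg(g,W_0\cap V)=\deg(g,V)=\pm2$.
- If $Y_0\ne E$, the sphere $E$ is disconnected, so $E=\{u_*,-u_*\}$ and $Y_0=\{u_*\}$. Since $g$ is odd, (D1) and (D6) give $\deg(g,W_0)=\tfrac12\deg(g,V)=\pm1$.

Both cases contradict $\deg(g,W_0)=0$.

Finally, the argument is unchanged if the factor $s$ in (2) is replaced by $|s|$. So the alternative holds for the solution set of $Lx+|s|N(x)=\lambda Cx$, $x\in S$. The continuous map $(s,\lambda,x)\mapsto(|s|,\lambda,x)$ sends that set into $\Sigma\cap\{s\ge0\}$, fixes the points with $s=0$, and takes unbounded sets to unbounded sets. This proves the assertion for $s\ge0$. For $s\le0$, use $-|s|$. ∎

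Formula (4) is the counterpart of the sign-jump formula of [4], and of the index-jump computation in Ize's approach to global bifurcation [13].

**Remark.** Some topological input is unavoidable, because Theorem 1 implies the hairy ball theorem. Take $G=H=\mathbb R^{2n+1}$ and $C=I$. Let $L$ be skew-symmetric with one-dimensional kernel, and let $N$ be a continuous tangent vector field on $S$. The only real eigenvalue is $0$, and it satisfies (1), so $\Sigma$ is unbounded. Taking the inner product of the equation with $x$ shows that $\lambda=0$ on $\Sigma$, and hence $|s|\,\|N(x)\|\le\|L\|$ there. Thus $s$ is unbounded on $\Sigma$, and $N$ has a zero by compactness of $S$.
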